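\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\As}{\mathcal{A}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Ds}{\mathcal{D}}
\newcommand{\Ts}{\mathcal{T}}
\newcommand{\Xs}{\mathcal{X}}
\newcommand{\Md}{\mathcal{M}_d}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\arq}{\stackrel{q}{\rightarrow}}
\newcommand{\armr}{\stackrel{\mathrm{MR}}{\longrightarrow}}

\begin{document}

\title{The Quantum Homomorphism Preservation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Entangled players can witness a homomorphism between two finite structures when none exists. We determine which first-order properties they must nevertheless respect. Over vocabularies of arity at most two, a first-order sentence is preserved by the quantum homomorphisms of Man\v{c}inska and Roberson if and only if it is equivalent to an existential positive sentence with three variables. We also characterize the existential $3$-pebble game in terms of quantum homomorphisms, and show that a source structure admits quantum advantage exactly when its core has a $K_4$ minor. For the commuting quantum homomorphisms given by the quantum monad, we find the same boundary up to quasi-isometry. These results rest on a Kochen--Specker paradox with only four orthonormal bases, which is the least possible number.
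\end{abstract}

\section{Introduction}

A homomorphism $\As \to \Bs$ witnesses that $\Bs$ satisfies the conjunctive query described by $\As$. This observation ties constraint satisfaction to logic. By Rossman's theorem \cite{Ros}, the first-order properties of finite structures which are preserved by homomorphisms are exactly the existential positive ones. The number of variables in such a sentence corresponds to treewidth, and to the number of pebbles in the existential pebble game \cite{KV,DKV,ADW}.

Man\v{c}inska and Roberson \cite{MR} introduced quantum graph homomorphisms, which describe the perfect strategies of entangled players in a homomorphism game. Abramsky, Barbosa, de Silva and Zapata \cite{ABSZ} gave a version for all relational structures, in which adjacent measurements commute, and organized it into a graded monad. The two versions are known to differ \cite{Kar}. The paper \cite{ABSZ} closes by asking for a notion of quantum validity for first-order formulae, and for a quantum account of pebble games. One basic question lies behind both requests. \emph{Which classical properties of a structure survive a quantum homomorphism?}

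Most later work fixes the target of the homomorphism. Targets of bounded width admit no quantum advantage \cite{AKS,BZ,Cia24}, while linear equations admit it over every modulus \cite{Cia26,DDZ,Fre}. Quantum $n$-colourability is undecidable for $n \geq 3$ \cite{Culf,KN}, and does not bound the classical chromatic number \cite{CM}. A logical formula, however, describes the \emph{source}, so we need a classification from the other side.

The clique game shows what is involved. A Verifier sends numbers $i, j \in \{1,\ldots,n\}$ to Alice and Bob, who may not communicate. Each replies with a vertex of a graph $H$. The replies must be equal if $i=j$, and adjacent otherwise. For $n=3$, a perfect quantum strategy implies that $H$ really has a triangle. For $n=5$ the players can cheat. Mermin's pentagram gives five orthonormal bases of $\CC^8$ such that every choice of one vector from each basis contains an orthogonal pair \cite{Mer,KP}. This is a Kochen--Specker paradox \cite{KS}, and the non-orthogonality graph of its forty vectors has a quantum $5$-clique but no $5$-clique. We know of no earlier answer for $n=4$.

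For contextuality without any quantum restriction, the structural boundary is acyclicity, by Vorob'ev's theorem \cite{Vor,AB}. The closest quantum result is due to Arkhipov \cite{Ark}. For parity constraints in which every variable occurs twice, he showed that a paradox exists exactly when the graph of the constraints is non-planar. Quantum isomorphism is also governed by planar graphs \cite{MR20}. One might therefore expect the boundary in general to be planarity, with $K_4$ on the classical side.

We show that the boundary is instead at treewidth two.
\begin{itemize}
\item There is a Kochen--Specker paradox with four bases. A graph of measurements supports a paradox if and only if it has a $K_4$ minor (Theorem~\ref{minorthm}).
\item Every binary structure maps quantumly to one whose small substructures all map back through structures of treewidth at most two (Theorem~\ref{sparsethm}). This characterizes the existential $3$-pebble game (Theorem~\ref{pebblethm}).
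\item The quantum validity of one existential positive sentence entails the classical validity of another exactly when there is a three-variable interpolant (Theorem~\ref{interpthm}). The first-order sentences preserved by quantum homomorphisms are, up to equivalence, the existential positive sentences with three variables (Theorem~\ref{presthm}).
\item There are graphs with independence number $3$ and arbitrarily large quantum independence number, and $3$ is optimal (Corollary~\ref{cliquecor}).
\end{itemize}
The last three items concern the notion of \cite{MR}. For the commuting notion of \cite{ABSZ}, no characterization by minors is possible, since commuting measurements on a complete graph are classical. There we obtain an exact answer for subdivided graphs (Theorem~\ref{minorthm}), and an answer up to quasi-isometry for arbitrary structures (Theorem~\ref{coarsethm}). We do not obtain an exact list of the sources with an advantage for that notion.

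The main difficulty is exactness. It is easy to find four measurements for which one particular outcome is classically impossible. Tensor powers make almost all outcomes impossible, but always leave some behind. We remove the remainder by letting the measurements play a guessing game against each other.

The standard facts we use, and the proof of Theorem~\ref{coarsethm}, are in the Appendix.

\section{From quantum homomorphisms to paradoxes}

Structures are finite and non-empty unless stated otherwise, over a finite relational vocabulary $\sigma$. We call $\sigma$, and its structures, \emph{binary} if all arities are at most two. We write $\As \to \Bs$ if there is a homomorphism. Two distinct elements of $\As$ are adjacent in the Gaifman graph $G(\As)$ if they occur together in a tuple. A graph is \emph{series-parallel} if it has no $K_4$ minor, or equivalently if it has treewidth at most two. A structure is series-parallel if its Gaifman graph is.

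A \emph{measurement} is a finite family $P = \{P_o\}_o$ of projectors on a non-zero finite-dimensional Hilbert space, with $\sum_o P_o = I$. Following \cite{ABSZ}, a \emph{quantum homomorphism} from $\As$ to $\Bs$ consists of measurements $\{P_{x,b}\}_{b \in B}$, for $x \in A$, on a common space, such that:
\begin{itemize}
\item (Q1) If $(x_1,\ldots,x_k) \in R^{\As}$ and $(b_1,\ldots,b_k) \notin R^{\Bs}$, then $P_{x_1,b_1} \cdots P_{x_k,b_k} = 0$.
\item (Q2) The measurements at adjacent elements of $G(\As)$ commute.
\end{itemize}
We then write $\As \arq \Bs$. Over a binary vocabulary we can omit (Q2). The result is an \emph{MR quantum homomorphism}, written $\As \armr \Bs$. For graphs, this is the notion of \cite{MR}. Both notions include the classical homomorphisms, in dimension one, and both compose by the rule $(x,c) \mapsto \sum_b P_{x,b} \otimes Q_{b,c}$.

We shall work with the measurements directly, without naming a target. An outcome $o$ of $P$ \emph{meets} an outcome $o'$ of $Q$ if $P_o Q_{o'} \neq 0$. This relation is symmetric, and two outcomes of the same measurement meet only if they are equal. A \emph{family} on a graph $G$ assigns a measurement to each vertex, all on the same space. It is \emph{compatible} if adjacent measurements commute. A \emph{selection} chooses an outcome with non-zero projector at each vertex, so that adjacent outcomes meet. A family with no selection is a \emph{paradox}.

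The classical half of our results comes from inserting resolutions of the identity. Arguments of this kind also underlie \cite{AKS,BZ}.

\begin{lemma}
\label{splemm}
Every family on a series-parallel graph has a selection. It can be chosen so that, on every clique whose measurements commute, the product of the selected projectors is non-zero.
\end{lemma}
\begin{proof}
The case of one vertex is clear. Otherwise we may add edges so that the graph is a $2$-tree. Thus it is built from an edge by repeatedly joining a new vertex to both ends of an existing edge. Choose outcomes which meet on the first edge. Suppose that $z$ is joined to $x$ and $y$, with selected outcomes $a$ and $b$. Then
\[ 0 \neq P_{x,a} P_{y,b} = \sum_c P_{x,a} P_{z,c} P_{y,b}. \]
Select at $z$ any $c$ whose term is non-zero. It meets both $a$ and $b$. Cliques have at most three vertices, and every triangle is a triple $x,z,y$ as above, which gives the second claim.
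\end{proof}

Applying (Q1) to this selection gives the following.

\begin{proposition}
\label{spprop}
If $\As$ is series-parallel, then each of $\As \arq \Bs$ and $\As \armr \Bs$ implies $\As \to \Bs$.
\end{proposition}

In the other direction, a family $P$ on $G(\As)$ determines a target structure $\As[P]$. Its elements are the pairs $(x,o)$ with $P_{x,o} \neq 0$. A tuple $((x_1,o_1),\ldots,(x_k,o_k))$ belongs to $R$ when $(x_1,\ldots,x_k) \in R^{\As}$ and $P_{x_1,o_1} \cdots P_{x_k,o_k} \neq 0$. The map $\pi(x,o) := x$ is a homomorphism $\As[P] \to \As$. Recall that $\As$ is a \emph{core} if all its endomorphisms are automorphisms.

\begin{lemma}
\label{coverlemm}
If $\sigma$ is binary, then $\As \armr \As[P]$. If $P$ is compatible, then $\As \arq \As[P]$. In either case:
\begin{enumerate}
\item If $(x,o)$ and $(x',o')$ are adjacent in $\As[P]$, then $o$ meets $o'$.
\item If $\As$ is a core and $P$ is a paradox, then $\As \not\to \As[P]$.
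\end{enumerate}
\end{lemma}
\begin{proof}
Measure $P_x$ at $x$, and report the outcome $o$ as $(x,o)$. Condition (Q1) holds by construction. For (1), the two projectors are factors of a non-zero product which either has two factors or has commuting factors. For (2), suppose that $h : \As \to \As[P]$. Then $\pi h$ is an automorphism, so $h (\pi h)^{-1}$ is a homomorphism of the form $x \mapsto (x,o_x)$. By (1), the outcomes $o_x$ form a selection.
\end{proof}

\section{From a state-dependent paradox to four measurements}

We now construct a paradox on $K_4$. To treat both notions of quantum homomorphism together, we shall construct a compatible paradox on a subdivision of $K_4$.

A \emph{wire} from $P$ to $Q$ is a sequence of measurements, beginning with $P$ and ending with $Q$, in which consecutive terms commute. A \emph{route} is a choice of one outcome from each term, such that consecutive outcomes meet. It \emph{joins} its first outcome to its last. Repeating a term of a wire does not change which outcomes are joined, so wires can be padded to a common length. Moreover,
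\begin{equation}
\label{meeteq}
\text{outcomes of $P$ and $Q$ which meet are joined along every wire from $P$ to $Q$.}
\end{equation}
To see this, insert each intermediate measurement into $P_o Q_{o'}$ as a sum, and pick a non-zero term.

A \emph{network} consists of four measurements, with a wire between each two of them. A \emph{solution} is a choice of four outcomes, each two of which are joined along the corresponding wire.

We use three ways of making wires. A \emph{coarse-graining} of a measurement is obtained by adding its projectors over the fibres of a function on the outcomes.
\begin{itemize}
\item (W1) If $P$ and $Q$ have a common coarse-graining $R$, then $P,R,Q$ is a wire. It joins only outcomes with the same value of $R$. The choice $R = \{I\}$ gives a \emph{trivial wire} between any two measurements.
\item (W2) Suppose that $E = \sum_{o \in S} P_o$ and $F = \sum_{o' \in T} Q_{o'}$ satisfy $EF = 0$. Then $P$, $\{E,I-E\}$, $\{F,I-F\}$, $Q$ is a wire. It joins no outcome in $S$ to an outcome in $T$.
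\item (W3) Let $A$ be a measurement on one space. For each outcome $a$, suppose we have a wire from $P^a$ to $Q^a$ on a second space. Pad these wires to a common length, and replace their $n$th terms $Z^a$ by the single measurement $\{A_a \otimes Z^a_o\}_{a,o}$. This gives a wire from $\{A_a \otimes P^a_o\}$ to $\{A_a \otimes Q^a_o\}$. A route keeps $a$ constant, and restricts to a route of the $a$th wire.
\end{itemize}
We call tensor factors \emph{registers}. By (W3), we may change the measurement on one register along a wire which depends on the outcomes on the other registers. The only condition is that the measurements on the other registers do not depend on the outcome on this one.

Our first ingredient makes one prescribed outcome impossible. It realizes a feasible point of a semidefinite program by projectors and a state, as in the graph-theoretic approach to contextuality \cite{CSW}. What matters here is that two of the four measurements do not depend on the prescribed outcome.

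\begin{lemma}
\label{testlemm}
On $\KK = \CC^{350}$ there are measurements $N$ and $Y$, where $Y$ has $350$ outcomes, and a wire between them, with the following property. For every outcome $s$ of $Y$, these data extend to a network on measurements $P^s, Q^s, N, Y$ which has no solution with outcome $s$ at $Y$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the Hoffman--Singleton graph \cite{HS}. It has $50$ vertices, is $7$-regular and triangle-free, and has eigenvalues $7$, $2$ and $-3$.

Write $\KK = \CC^{V(\Gamma)} \otimes \CC^7$. Let $N$ measure the standard basis of both factors. Let $Y$ measure a Fourier basis of the first factor and the standard basis of the second. Connect them by (W1), so that routes preserve the outcome on the second factor.

Fix a basis vector $s$ of $Y$. It has the form $s = 50^{-1/2} \sum_x v_{3,x}$, where the $v_{3,x}$ are, up to phases, the fifty basis vectors of $N$ with the same second outcome as $s$. We extend these to vectors $v_{i,x} \in \KK$, for $i = 1,2,3$, with
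\[
\langle v_{i,x}, v_{i,x'} \rangle = \delta_{x,x'}, \qquad
\langle v_{i,x}, v_{j,x'} \rangle =
\begin{cases} 1/7 & \text{if } x \sim x' \\ 0 & \text{otherwise} \end{cases}
\quad (i \neq j).
\]
This is possible because the prescribed $150 \times 150$ Gram matrix is positive semidefinite. Its eigenvalues are $1 + 2\lambda/7$ and $1 - \lambda/7$, for $\lambda \in \{7,2,-3\}$. By regularity,
\[ \Big\| \sum_x v_{i,x} - \sum_x v_{3,x} \Big\|^2 = 50 + 50 - 2 \cdot 50 = 0, \]
so $s$ lies in the span of $\{v_{i,x}\}_x$ for each $i$.

Let $V_i$ be the measurement whose outcome $x$ is the projector onto $v_{i,x}$, with a further outcome $\bot$ for the orthogonal complement. Put $P^s := V_1$ and $Q^s := V_2$. Connect each of them to $Y$ by (W2), so that $\bot$ is not joined to $s$.

Next fix $i \neq j$. There is an orthonormal basis $\{e_{xx'}\}$ of $\KK$, indexed by the $350$ ordered pairs of adjacent vertices, such that
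\[ v_{i,x} = 7^{-1/2} \sum_{x' \sim x} e_{xx'}, \qquad v_{j,x'} = 7^{-1/2} \sum_{x \sim x'} e_{xx'}. \]
Indeed, for any orthonormal basis the right-hand sides have the same Gram matrix as the left-hand sides, and we can then apply a unitary. Let $F$ and $F'$ measure the first and the second index of this basis. Then $V_i, F, F', V_j$ is a wire, and it joins vertices $x$ and $x'$ only if $x \sim x'$. We use such a wire between $V_1$ and $V_2$. We use two more to connect $V_1$ and $V_2$ to $V_3$, and then continue to $N$, of which $V_3$ is a coarse-graining.

In a solution with outcome $s$ at $Y$, the outcomes of $V_1$ and $V_2$ are vertices of $\Gamma$, and the outcome of $N$ is one of the $v_{3,x}$. These three vertices form a triangle, which is impossible.
\end{proof}

The second ingredient shows that a fourth measurement can defeat three fixed ones, provided it has short lists containing two of their outcomes. Its proof uses a measurement which excludes one of three nearly orthogonal possibilities. Such measurements were studied in \cite{CFS}, and the splitting of the Gram matrix below is as in \cite{JRS}.

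\begin{lemma}
\label{reflemm}
For every $M \geq 1$ there are a space $\HH$, measurements $A_1, A_2, A_3$ on $\HH$, and wires between them, with the following property. Given sets $L_i$ of at most $M$ outcomes of $A_i$, these data extend to a network on $A_1, A_2, A_3, W$ in which every solution $(a_1,a_2,a_3,w)$ has $a_i \in L_i$ for at most one $i$.
\end{lemma}
\begin{proof}
We take $\HH = \HH_1 \otimes \HH_2 \otimes \HH_3$, with all measurements being tensor products, and change the factors one at a time along each wire. Write $\{i,j,k\} = \{1,2,3\}$ with $i<j$. It suffices to define the data on $\HH_k$ so as to rule out solutions with $a_i \in L_i$ and $a_j \in L_j$.

Put $n := 4M^4$ and $\HH_k := \CC^n \otimes \CC^n$. On the two factors, let $A_i$, $A_j$ and $A_k$ measure the bases
\[ (\text{standard}, \text{Fourier}), \qquad (\text{Fourier}, \text{standard}), \qquad (\text{standard}, \text{standard}) \]
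respectively. By (W1), connect $A_i$ to $A_k$ preserving the first outcome, and $A_j$ to $A_k$ preserving the second. Connect $A_i$ to $A_j$ trivially.

If $a_i \in L_i$ and $a_j \in L_j$, these wires leave at most $M^2$ possibilities for the $\HH_k$-component of $a_k$. So there are sets $L'_1, L'_2, L'_3$ of at most $M^2$ vectors from the respective bases, depending only on $L_i$ and $L_j$, which contain the $\HH_k$-components of the three outcomes in every such solution.

Let $G$ be the Gram matrix of the list $L'_1, L'_2, L'_3$, with blocks $G_{pq}$. The diagonal blocks are identity matrices. The other blocks have entries of modulus at most $n^{-1/2}$, and hence norm at most $M^2 n^{-1/2} = 1/2$. For $\{h,p,q\} = \{1,2,3\}$, let $G^h$ be the matrix which equals
\[ \begin{pmatrix} I/2 & G_{pq} \\ G_{qp} & I/2 \end{pmatrix} \]
on the blocks $p,q$, and is zero in the rows and columns of block $h$. Each $G^h$ is positive semidefinite, and $G = G^1 + G^2 + G^3$.

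Realize $G^h$ by vectors in a space $U_h$ of dimension $2M^2$. Taking direct sums realizes $G$ in $U_1 \oplus U_2 \oplus U_3$, and the vectors of block $h$ have no component in $U_h$. Since $n^2 \geq 6M^2$, some isometry from $U_1 \oplus U_2 \oplus U_3$ into $\HH_k$ carries these vectors to the original ones. Let $W_h$ be the projector onto the image of $U_h$, and add to $W_1$ the projector onto the complement of the range of the isometry. Then $\{W_1,W_2,W_3\}$ is a measurement, and $W_h$ annihilates $L'_h$.

By (W2), connect $A_h$ to $W$ so that no element of $L'_h$ is joined to the outcome $h$. Whichever outcome $W$ has, one of the three wires now rules out the solution.
\end{proof}

It remains to make the lists available to the fourth measurement. We let the other three guess its outcomes, as in Lemma~\ref{testlemm}. A classical solution cannot allow two guesses on a register both to be correct, and avoiding this reveals information about the guessers. The device of using all possible guessing functions at once comes from hat guessing on complete bipartite graphs \cite{BHKL}.

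\begin{theorem}
\label{netthm}
There is a network with no solution.
\end{theorem}
\begin{proof}
Let $S$ be the set of outcomes of $Y$ in Lemma~\ref{testlemm}, and put $m := |S|$. Apply Lemma~\ref{reflemm} with $M = 6m$, and let $O_i$ be the set of outcomes of $A_i$.

Our space has four \emph{reference registers}, which are copies of $\HH$ numbered $1$ to $4$. It also has a \emph{test register}, which is a copy of $\KK$, for each tuple
\[ t = (i,j,r,r',f,g), \qquad 1 \leq i < j \leq 3, \quad 1 \leq r < r' \leq 4, \quad f : O_i \to S, \quad g : O_j \to S. \]

\emph{The measurements $X_1, X_2, X_3$.} The measurement $X_h$ first performs $A_h$ on each reference register, with outcomes $a_h^1, \ldots, a_h^4$. On the test register $t$ it then performs
\[ P^{f(a_i^{r'})} \ \text{ if } h = i, \qquad Q^{g(a_j^{r})} \ \text{ if } h = j, \qquad N \ \text{ otherwise}. \]
We call $f(a_i^{r'})$ and $g(a_j^r)$ the \emph{guesses} on $t$.

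\emph{The measurement $X_0$.} This proceeds in the opposite order. It first performs $Y$ on each test register, with outcomes $y = (y_t)_t$, and computes lists from $y$ as follows.

Fix $(i,j,r,r')$. Say that $(u,v) \in O_i \times O_j$ is \emph{hit} if $f(u) = g(v) = y_t$ for some $t = (i,j,r,r',f,g)$. The pairs which are not hit contain no matching of size $m$. Indeed, index such a matching as $(u_s,v_s)_{s \in S}$, and choose $f$ and $g$ with $f(u_s) = g(v_s) = s$. For the corresponding $t$, the pair with index $s = y_t$ is hit, a contradiction.

The endpoints of a maximal matching therefore give sets $U \subseteq O_i$ and $V \subseteq O_j$, each of size less than $m$, such that every pair which is not hit has $u \in U$ or $v \in V$. Put the elements of $U$ into a list $L_i^{r'}$, and those of $V$ into a list $L_j^r$. Do this for every $(i,j,r,r')$. Each list receives at most six such sets, so it has at most $M$ elements.

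On reference register $r$, the measurement $X_0$ now performs the measurement $W$ which Lemma~\ref{reflemm} provides for $L_1^r, L_2^r, L_3^r$.

\emph{The wires.} Each wire changes the registers one at a time, using (W3), and changes each register exactly once. To change a test register from $P^s$ or $Q^s$ to $N$ or $Y$, or in the reverse direction, we use the wire from the network for $s$ in Lemma~\ref{testlemm}. Between $N$ and $Y$ we use the fixed wire of that lemma.

From $X_h$ to $X_0$, we first change all test registers to $Y$. We then change each reference register from $A_h$ to $W$, along the wire of Lemma~\ref{reflemm} for the lists determined by $y$.

From $X_i$ to $X_j$, where $i<j$, there are three stages.
\begin{enumerate}
\item Change the test registers on which $X_j$ performs $N$.
\item For $r = 1, \ldots, 4$ in turn, change reference register $r$ from $A_i$ to $A_j$, and then change all test registers $(i,j,r,r',f,g)$. At this point both guesses are available, since reference register $r$ is measured by $A_j$, while reference register $r' > r$ is still measured by $A_i$. If both guesses equal $s$, use the wire from $P^s$ to $Q^s$ in Lemma~\ref{testlemm}. If they differ, use the trivial wire.
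\item Change the test registers on which $X_i$ performs $N$.
\end{enumerate}
The condition in (W3) always holds. When a test register is changed, no other measurement depends on its outcome. When reference register $r$ is changed on the way to $X_0$, all test registers are measured by $Y$. When it is changed in stage 2, every test register whose measurement depended on $a_i^r$ has already been changed, and none yet depends on $a_j^r$.

\emph{There is no solution.} Suppose that there were one. Along a route, the outcome on a register is constant except during the change of that register. Hence the guesses and lists used along the six routes are those determined by the four outcomes of the solution.

Suppose that both guesses on a test register $t$ equal $y_t$. Restricting the six routes to $t$ then gives a solution of the network for $s = y_t$, with outcome $s$ at $Y$. This contradicts Lemma~\ref{testlemm}. So $(a_i^{r'}, a_j^r)$ is never hit, and we have
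\begin{equation}
\label{listeq}
a_i^{r'} \in L_i^{r'} \quad \text{or} \quad a_j^r \in L_j^r \qquad \text{whenever } i<j \text{ and } r<r'.
\end{equation}

On the other hand, restricting the routes to reference register $r$ gives a solution of the network of Lemma~\ref{reflemm}. So for each $r$ there is a pair $i<j$ with $a_i^r \notin L_i^r$ and $a_j^r \notin L_j^r$. There are four reference registers and only three pairs, so the same pair occurs for some $r < r'$. This contradicts \eqref{listeq}.
\end{proof}

Pad the six wires of this network to a common length $\ell \geq 2$, where the length counts consecutive pairs. We keep $X_0, \ldots, X_3$ and $\ell$ fixed from now on. Write $G^{(\ell)}$ for the graph obtained from $G$ by replacing each edge by a path of length $\ell$. A \emph{$K_4$-model} in $G$ consists of four disjoint connected vertex sets $B_0, \ldots, B_3$, each two of which are linked by an edge.

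\begin{theorem}
\label{minorthm}
For a finite graph $G$, the following are equivalent:
\begin{enumerate}
\item $G$ has a $K_4$ minor.
\item There is a paradox on $G$.
\item There is a compatible paradox on $G^{(\ell)}$.
\end{enumerate}
In particular, some finite-dimensional Hilbert space has four orthonormal bases such that every choice of one vector from each contains an orthogonal pair. No three bases have this property.
\end{theorem}
\begin{proof}
Subdivisions of series-parallel graphs are series-parallel, so by Lemma~\ref{splemm} each of (2) and (3) implies (1).

Assume (1), and take a $K_4$-model. For (2), put $X_h$ on the vertices of $B_h$, and $\{I\}$ elsewhere. A selection is constant on each $B_h$, so it gives four outcomes which meet pairwise. By \eqref{meeteq} they form a solution of the network, contradicting Theorem~\ref{netthm}.

For (3), put $X_h$ on $B_h$ and along the subdivided edges within $B_h$. Lay the six wires along six subdivided edges linking the four sets, and put $\{I\}$ on all remaining vertices. This family is compatible, and a selection would again give a solution.

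For the last claim, refine each $X_h$ to an orthonormal basis. Three bases form a family on a triangle, which is series-parallel.
\end{proof}

\section{Quantum validity via three variables}

We now turn to the consequences for structures and logic. The vocabulary is binary until Section~\ref{commsec}.

\subsection{Sparse targets}

The sparse incomparability lemma \cite{NR} replaces a structure by one which is locally a forest. Proposition~\ref{spprop} shows that a quantum homomorphism cannot remove series-parallel patterns. We shall show that it can remove all other patterns of bounded size.

\begin{lemma}
\label{steplemm}
For every structure $\Ds$ there is a structure $\Ds^+$ with $\Ds \armr \Ds^+$, and a homomorphism $\pi : \Ds^+ \to \Ds$, such that every substructure of $\Ds^+$ on which $\pi$ is injective is series-parallel.
\end{lemma}
\begin{proof}
For each $K_4$-model in $G(\Ds)$, take the paradox constructed from it in Theorem~\ref{minorthm}(2). Let $P$ be the tensor product of these families, and put $\Ds^+ := \Ds[P]$. Then $\Ds \armr \Ds^+$ by Lemma~\ref{coverlemm}.

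Suppose that $\pi$ is injective on a substructure which contains a $K_4$-model. The image of this model is a $K_4$-model in $G(\Ds)$. Consider the components of the outcomes on the tensor factor belonging to that image. By Lemma~\ref{coverlemm}(1), these components meet along every edge of the substructure. They are therefore constant on each of the four sets, and give pairwise meeting outcomes of $X_0, \ldots, X_3$. This contradicts \eqref{meeteq} and Theorem~\ref{netthm}.
\end{proof}

\begin{theorem}
\label{sparsethm}
For every structure $\As$ and every $n \geq 1$ there is a structure $\Cs$ with $\As \armr \Cs$ and $\Cs \to \As$, such that the following holds. If $\Xs$ has at most $n$ elements and $\Xs \to \Cs$, then $\Xs \to \Ts \to \As$ for some series-parallel structure $\Ts$.
\end{theorem}
\begin{proof}
Put $\Cs_0 := \As$, $\Cs_{p+1} := \Cs_p^+$, and $\Cs := \Cs_n$. By composition, $\As \armr \Cs$, and we have homomorphisms
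\[ \Cs_n \to \Cs_{n-1} \to \cdots \to \Cs_0. \]
A homomorphism $\Xs \to \Cs$ has an image at each of these $n+1$ levels. The sizes of the images are monotone and lie between $1$ and $n$. So for some $p$ the images in $\Cs_{p+1}$ and $\Cs_p$ have the same size. Let $\Ts$ be the substructure of $\Cs_{p+1}$ induced on the image. The map to $\Cs_p$ is injective on $\Ts$, so $\Ts$ is series-parallel by Lemma~\ref{steplemm}.
\end{proof}

\begin{corollary}
\label{sourcecor}
For a structure $\As$, the following are equivalent:
\begin{enumerate}
\item For all $\Bs$, $\As \armr \Bs$ implies $\As \to \Bs$.
\item The core of $\As$ is series-parallel.
\end{enumerate}
\end{corollary}
\begin{proof}
Assume (1), and apply Theorem~\ref{sparsethm} with $n = |A|$. Then $\As \to \Cs$, so $\As \to \Ts \to \As$ with $\Ts$ series-parallel. The core of $\As$ is then isomorphic to a substructure of $\Ts$. The converse is Proposition~\ref{spprop}, applied to the core.
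\end{proof}

\subsection{Pebble games and first-order logic}

Theorem~\ref{sparsethm} identifies exactly how much of a quantum homomorphism can be detected by classical tests of bounded size.

\begin{theorem}
\label{pebblethm}
For structures $\As$ and $\Bs$, the following are equivalent:
\begin{enumerate}
\item Duplicator wins the existential $3$-pebble game from $\As$ to $\Bs$.
\item For every $n$ there is a structure $\Cs$ with $\As \armr \Cs$, such that every substructure of $\Cs$ with at most $n$ elements has a homomorphism to $\Bs$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (1) holds if and only if $\Ts \to \As$ implies $\Ts \to \Bs$ for all series-parallel $\Ts$ (see the Appendix). Given this, the structure $\Cs$ of Theorem~\ref{sparsethm} satisfies (2).

Conversely, let $\Ts \to \As$ with $\Ts$ series-parallel, and take $\Cs$ as in (2) with $n = |T|$. Then $\Ts \armr \Cs$, so $\Ts \to \Cs$ by Proposition~\ref{spprop}. The image has at most $n$ elements, and hence maps to $\Bs$.
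\end{proof}

To define quantum validity we use the measurement construction of \cite{MR}, which is the counterpart of the quantum monad without (Q2). The elements of the possibly infinite structure $\Md \Bs$ are the measurements on $\CC^d$ with outcome set $B$. A tuple of them lies in $R$ when the product of their projectors vanishes at every tuple outside $R^{\Bs}$. Thus $\As \armr \Bs$ if and only if $\As \to \Md \Bs$ for some $d$.

For an existential positive sentence $\varphi$, write $\Bs \models_q \varphi$ if $\Md \Bs \models \varphi$ for some $d$. If $\varphi_{\As}$ is the canonical query of $\As$, then $\Bs \models_q \varphi_{\As}$ says that $\As \armr \Bs$. Entailment and equivalence below refer to finite structures.

\begin{theorem}
\label{interpthm}
For existential positive sentences $\varphi$ and $\psi$, the following are equivalent:
\begin{enumerate}
\item For all $\Bs$, $\Bs \models_q \varphi$ implies $\Bs \models \psi$.
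\item There is an existential positive sentence $\theta$ with three variables such that $\varphi \models \theta$ and $\theta \models \psi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\varphi$ as $\bigvee_i \varphi_{\As_i}$ and $\psi$ as $\bigvee_j \varphi_{\Xs_j}$, and let $n$ bound the sizes of the $\Xs_j$.

Assume (1). For each $i$, take $\Cs_i$ from Theorem~\ref{sparsethm} for $\As_i$ and $n$. Then $\Cs_i \models_q \varphi$, so $\Xs_j \to \Cs_i$ for some $j$. Hence $\Xs_j \to \Ts_i \to \As_i$ for some series-parallel $\Ts_i$. The sentence $\theta := \bigvee_i \varphi_{\Ts_i}$ can be written with three variables, and $\varphi \models \theta \models \psi$.

Assume (2), and write $\theta$ as a disjunction of canonical queries of series-parallel structures. If $\Bs \models_q \varphi$, then $\As_i \armr \Bs$ for some $i$. Since $\As_i \models \theta$, one of those structures $\Ts$ maps to $\As_i$. Proposition~\ref{spprop} gives $\Ts \to \Bs$. So $\Bs \models \theta$, and therefore $\Bs \models \psi$.
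\end{proof}

Taking $\psi = \varphi$, we see that quantum and classical validity coincide for an existential positive sentence exactly when three variables suffice to express it. We can now state the preservation theorem. A sentence $\varphi$ is \emph{preserved by MR quantum homomorphisms} if $\As \models \varphi$ and $\As \armr \Bs$ imply $\Bs \models \varphi$.

\begin{theorem}
\label{presthm}
A first-order sentence over a binary vocabulary is preserved by MR quantum homomorphisms between finite structures if and only if it is equivalent, on finite structures, to an existential positive sentence with three variables.
\end{theorem}
\begin{proof}
A preserved sentence is in particular preserved by classical homomorphisms. By Rossman's theorem it is equivalent to a finite disjunction $\varphi = \bigvee_i \varphi_{\As_i}$. If $\Bs \models_q \varphi$, then $\As_i \armr \Bs$ for some $i$, and preservation gives $\Bs \models \varphi$. Theorem~\ref{interpthm} with $\psi = \varphi$ now provides the required sentence.

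Conversely, canonical queries of series-parallel structures are preserved, by Proposition~\ref{spprop}, and so are their disjunctions.
\end{proof}

\subsection{Graphs}

If $\As$ is a simple graph, then so is $\As[P]$. Hence Theorem~\ref{sparsethm} and Corollary~\ref{sourcecor} also hold within the class of simple graphs.

The quantum independence number $\alpha_q(H)$ is the largest $k$ such that $K_k \armr \overline{H}$. For a channel with confusability graph $H$, a single use transmits exactly $\alpha(H)$ messages without error classically, and at least $\alpha_q(H)$ with entanglement \cite{CLMW,MR}.

\begin{corollary}
\label{cliquecor}
For all $k$ and $n$ there is a graph $C$ with $K_k \armr C$ in which every subgraph on at most $n$ vertices is $3$-colourable. Consequently, there are graphs $H$ with $\alpha(H) = 3$ and $\alpha_q(H)$ arbitrarily large. If $\alpha(H) \leq 2$, then $\alpha_q(H) = \alpha(H)$.
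\end{corollary}
\begin{proof}
Apply Theorem~\ref{sparsethm} to $K_k$. A series-parallel structure which maps to $K_k$ has no loops, and so is $3$-colourable. For $k,n \geq 4$, the graph $C$ has no $K_4$, and it has a triangle by Proposition~\ref{spprop}. Take $H = \overline{C}$. The last claim is Proposition~\ref{spprop} for $K_2$ and $K_3$.
\end{proof}

\subsection{Commuting measurements}
\label{commsec}

We return to the quantum homomorphisms of \cite{ABSZ}, over an arbitrary vocabulary. By Proposition~\ref{spprop}, they also preserve all existential positive sentences with three variables. They do not preserve all those with four. To see this, give each vertex of $K_4^{(\ell)}$ its own unary predicate. The result is a core of treewidth three, to which Theorem~\ref{minorthm}(3) and Lemma~\ref{coverlemm} apply.

Here a $K_4$ minor alone is not enough for an advantage, because nearby measurements are forced to commute. The minor must be visible at a large scale. Following \cite{Cia25,CM}, call a quantum homomorphism from $\As$ \emph{$k$-compatible} if the measurements at elements within distance $k$ in $G(\As)$ commute. The case $k=1$ is (Q2).

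For an integer $\lambda \geq 1$, a map $\phi : V(G) \to V(H)$ is a \emph{$\lambda$-quasi-isometry} if every vertex of $H$ is within distance $\lambda$ of its image, and
\[ \lambda^{-1} d_G(u,v) - \lambda \;\leq\; d_H(\phi u, \phi v) \;\leq\; \lambda\, d_G(u,v) + \lambda \qquad \text{for all } u,v. \]

\begin{theorem}
\label{coarsethm}
In the following, $\As$ ranges over cores with connected Gaifman graph.
\begin{enumerate}
\item If $G(\As)$ is $\lambda$-quasi-isometric to a series-parallel graph, and there is a $5\lambda^2$-compatible quantum homomorphism from $\As$ to $\Bs$, then $\As \to \Bs$.
\item For every $k \geq 1$ there is $\lambda$ such that the following holds. If $G(\As)$ is not $\lambda$-quasi-isometric to a series-parallel graph, then there is a $k$-compatible quantum homomorphism from $\As$ to some $\Bs$ with $\As \not\to \Bs$.
\end{enumerate}
\end{theorem}

Thus a class of such structures admits $k$-compatible quantum advantage for every $k$ exactly when it is not uniformly quasi-isometric to series-parallel graphs.

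\section{Outlook}

Several questions remain open.
\begin{itemize}
\item Is it decidable whether $K_4 \armr H$, given $H$? Our construction rules out classical solutions, but gives no control over unintended quantum ones.
\item Which graphs carry a compatible paradox? Theorem~\ref{coarsethm} leaves open the behaviour of small dense configurations, such as the compatibility graph of the magic square.
\item In Theorem~\ref{pebblethm}, can the condition on $n$-element substructures be replaced by the existential $n$-pebble game? This would give a version of the preservation theorem for Datalog.
\item What is the least dimension of a paradox with four bases? The dimension in Theorem~\ref{netthm} is enormous, whereas five bases need only dimension eight.
\item Which question graphs support pseudo-telepathy in general two-player games, where the shared state need not be maximally entangled?
\end{itemize}

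\section*{Appendix}

\subsection*{Background on Gram matrices, treewidth and logic}

A positive semidefinite $n \times n$ matrix is the Gram matrix of $n$ vectors in $\CC^n$. Suppose that two lists of vectors, in finite-dimensional spaces $U$ and $U'$, have the same Gram matrix, and that $\dim U \leq \dim U'$. Then some isometry $U \to U'$ carries the first list to the second.

A graph with at least two vertices has no $K_4$ minor if and only if it is a spanning subgraph of a $2$-tree. Every structure is homomorphically equivalent to a core, which is unique up to isomorphism and embeds in it.

The canonical query $\varphi_{\As}$ holds in $\Bs$ if and only if $\As \to \Bs$. Every existential positive sentence is equivalent to a finite disjunction of canonical queries. We use the following published results.
\begin{itemize}
\item An existential positive sentence is equivalent to one with $k$ variables if and only if it is equivalent to a finite disjunction of canonical queries of structures of treewidth less than $k$ \cite{KV,DKV}.
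\item For finite $\As$ and $\Bs$, Duplicator wins the existential $k$-pebble game from $\As$ to $\Bs$ if and only if every finite structure of treewidth less than $k$ which maps to $\As$ also maps to $\Bs$ \cite{KV,DKV}.
\item A first-order sentence which is preserved by homomorphisms between finite structures is equivalent, on finite structures, to an existential positive sentence \cite{Ros}.
\end{itemize}

\subsection*{Quantum advantage up to quasi-isometry}

A \emph{$K$-fat $K_4$ minor} of a graph consists of connected vertex sets $B_0, \ldots, B_3$ and, for $i<j$, paths $E_{ij}$ from $B_i$ to $B_j$. Any two of these ten sets must be at distance at least $K$, except for the pairs consisting of $E_{ij}$ and one of $B_i$, $B_j$. We use the theorem of Albrechtsen, Jacobs, Knappe and Wollan \cite{AJKW}: for every $K$ there is $\lambda$ such that every graph with no $K$-fat $K_4$ minor is $\lambda$-quasi-isometric to a graph with no $K_4$ minor.

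\begin{proof}[Proof of Theorem~\ref{coarsethm}]
Write $G = G(\As)$.

(1) Let $\phi$ be a $\lambda$-quasi-isometry from $G$ to a series-parallel graph $H$. For each edge $xx'$ of $G$, choose a path of length at most $2\lambda$ from $\phi x$ to $\phi x'$. Let $H_x$ be the union of $\phi x$ and the paths chosen for the edges at $x$. Each $H_x$ is connected, and their union $H'$ is a finite series-parallel graph.

For a vertex $z$ of $H'$, put $Z_z := \{ x : z \in H_x \}$. The images of two elements of $Z_z$ are at distance at most $4\lambda$, so the elements themselves are at distance at most $5\lambda^2$. Their measurements therefore commute. Place the joint measurement of $Z_z$ at $z$, and take a selection on $H'$ by Lemma~\ref{splemm}.

Joint outcomes which meet must agree on their common elements. Since each $H_x$ is connected, the selection defines a function $A \to B$. A tuple of $\As$ containing $x$ has all its entries in $Z_{\phi x}$, where the selected joint projector is non-zero. By (Q1), the function is a homomorphism.

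(2) Put $K := (2\ell+2)k$, and take $\lambda$ from \cite{AJKW}. Then $G$ has a $K$-fat $K_4$ minor.

For $i<j$, traverse $E_{ij}$ from $B_i$, and let $u$ be its last vertex with $d(u,B_i) \leq \ell k$. Since $B_j$ is further away than this, $d(u,B_i) = \ell k$. Replace the part of $E_{ij}$ up to $u$ by a shortest path from $B_i$ to $u$. The resulting path $E'_{ij}$ lies within distance $\ell k$ of $E_{ij}$.

Number the terms of the wire from $X_i$ to $X_j$ from $0$ to $\ell$. At each vertex $v$ of $B_i \cup E'_{ij} \cup B_j$, place the term with number
\[ \min\big(\ell, \lfloor d(v,B_i)/k \rfloor\big). \]
This puts $X_i$ on $B_i$ and $X_j$ on $B_j$, so the six prescriptions are consistent. Place $\{I\}$ at all other vertices.

Suppose that two vertices within distance $k$ both carry non-trivial measurements. Since $K - 2\ell k > k$, they lie in a common set $B_i \cup E'_{ij} \cup B_j$. Their numbers then differ by at most one, so their measurements commute.

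Along $E'_{ij}$, the numbers increase monotonically from $0$ to $\ell$ in steps of at most one. A selection would therefore be constant on each $B_i$, and would give a route along each of the six wires. By Theorem~\ref{netthm}, our family $P$ is a paradox. Lemma~\ref{coverlemm} now shows that $\Bs := \As[P]$ has the required properties.
\end{proof}

\end{document}
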